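\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{MainThm}[theorem]{Main Theorem}
\newtheorem{maindef}[theorem]{Main Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mat}{\mathsf{Mat}}
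\newcommand{\Levi}{\mathbf{L}_{\mathbf{I}|\mathbf{J}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\nul}{null}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\pagestyle{plain}
\title{Syzygies of matrix Schubert varieties, and Schur complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal free resolution of a determinantal variety was found by [Lascoux '78]. What replaces it for a matrix Schubert variety? We give a formula for every term of the Levi-equivariant minimal free resolution when the first Levi blocks are large enough. Its coefficients are cohomology groups of Schur complexes on a projective variety of ``Schur complements''; for determinantal varieties, this variety is a point. Every permutation satisfies our hypothesis after back-stabilization. We thereby prove the stabilization conjecture of [Price--Stelzer--Yong], with a sharp bound, for the syzygy modules themselves. For hook shapes we evaluate the formula as simplicial cohomology, in the style of [Hochster '77].
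\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Overview}
Let $\Mat_{m,n}$ be the space of complex $m\times n$ matrices and $S=\C[z_{ij}]$ its coordinate ring. A partial permutation $w:[m]\to[n]\cup\{\infty\}$ has a $0,1$-matrix $Z_w$, whose northwest $i\times j$ corner has rank $r_w(i,j)$. Fulton's \emph{matrix Schubert variety} $\X_w$ consists of the matrices whose northwest corners have at most these ranks \cite{Fulton}. Our subject is its syzygy modules
\[T_i(w):=\Tor_i^S(\C[\X_w],\C).\]
Their dimensions are the \emph{Betti numbers} of $\X_w$. Determining them is an open problem about Schubert singularities; see Woo--Yong \cite[Problem 6.12]{WY}.

For the classical determinantal varieties, the answer is due to Lascoux \cite{Lascoux}; see also Pragacz--Weyman \cite{PW} and Weyman's book \cite{Weyman}. Kummini--Lakshmibai--Sastry--Seshadri \cite{KLSS} extended his method to a class of Schubert singularities in Grassmannians. For general $w$, one knows the $K$-polynomial $\sum_i(-1)^i\,\mathrm{ch}\,T_i(w)$ by Knutson--Miller \cite{KM}, the module $T_1(w)$ by Gao--Yong \cite{GY}, and the regularity by Pechenik--Speyer--Weigandt \cite{PSW}.

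Price--Stelzer--Yong \cite{PSY} proposed to study $T_i(w)$ through the Levi group acting on $\X_w$, and they decomposed $\C[\X_w]$ under that group. They conjectured that the Levi-equivariant $K$-polynomial of $1^d\times w$ stabilizes as $d$ grows \cite[Conjecture A.10]{PSY}. Buttitta--Stelzer \cite{BS} recently noted that Lascoux's methods had not yet been carried over to these $K$-polynomials.

We carry them over, in an explicit ``stable range'', to the modules $T_i(w)$. The idea is to eliminate the first block of rows and columns by taking a Schur complement. What remains is a projective variety $\Omega_w$ that is unchanged by $w\mapsto 1\times w$. Theorem~\ref{thm:main} expresses every $T_i(w)$ in terms of $\Omega_w$. Theorem~\ref{thm:stab} deduces a strong form of the conjecture, and Theorem~\ref{thm:hook} makes the hook part of the formula combinatorial.

\subsection{The Schur complement variety}\label{subsec:omega}
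A \emph{row descent} of $w$ is an index $i<m$ with $w(i)>w(i+1)$. The \emph{column descents} are the row descents of the transpose. Fix sets
\[\mathbf I=\{0<i_1<i_2<\dots\}\ni m\quad\text{and}\quad \mathbf J=\{0<j_1<j_2<\dots\}\ni n,\]
with largest elements $m$ and $n$, containing the row and column descents respectively. They cut the rows and columns into blocks. The group $\Levi$ of block-diagonal row and column operations preserves $\X_w$ \cite[Section 6]{PSY}, so it acts on each $T_i(w)$.

Separate the first blocks from the others by setting
\[E=\C^{i_1},\quad M=\C^{m-i_1},\quad F=\C^{j_1},\quad N=\C^{n-j_1}.\]
We view a matrix as a map $Z:F\oplus N\to E^*\oplus M^*$, so that $S=\Sym((E\oplus M)\otimes(F\oplus N))$. Then $\Levi=GL(E)\times GL(F)\times\mathbf L'$ with $\mathbf L'\leq GL(M)\times GL(N)$. The \emph{top strip} of $Z$ is its first $i_1$ rows, and the \emph{left strip} is its first $j_1$ columns.

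\begin{maindef}[Schur complement variety]\label{def:omega}
Let $K(Z)\subseteq F\oplus N$ be the kernel of the top strip of $Z$. Let $L(Z)$ be the image of $K(Z)$ under
\[g_Z:F\oplus N\to H:=N\oplus M^*,\qquad v\mapsto(\mathrm{pr}_N\,v,\ \mathrm{pr}_{M^*}Zv).\]
Put $l=\dim L(Z_w)$. Then $\Omega_w\subseteq\Gr(l,H)$ is the closure of the set of subspaces $L(b_1Z_wb_2)$, where $b_1\in GL_m$ is lower triangular and $b_2\in GL_n$ is upper triangular.
\end{maindef}

If $Z=\left[\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right]$ with $A$ invertible, then $L(Z)$ is the graph of $D-CA^{-1}B$, which explains the name. Let $0\to\cL\to H\otimes\cO\to\cQ\to0$ be the tautological sequence on $\Gr(l,H)$. The inclusions $N\subseteq H$ and $M\subseteq H^*$ give two complexes, placed in cohomological degrees $0$ and $1$:
\[\cA=[N\otimes\cO\to\cQ],\qquad \cB=[M\otimes\cO\to\cL^*].\]
We linearize the dual of the Pl\"ucker bundle as $\cO(-1)=\det N\otimes\det\cQ^*$.

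\begin{definition}
The \emph{margins} of $(w,\mathbf I,\mathbf J)$ are
\[p=r_w(m,j_1)-(m-i_1)\quad\text{and}\quad q=r_w(i_1,n)-(n-j_1).\]
We say that $w$ is \emph{in the stable range} if $p,q\geq0$.
\end{definition}

For a permutation $w\in\mathfrak S_n$, both margins equal $i_1+j_1-n$.

\subsection{The main result}
Write $\lambda'$ for the conjugate of a partition $\lambda$ and $\ell(\lambda)$ for its number of parts. Its \emph{rank} is the side of its Durfee square. Following \cite{PSY}, $\lambda_{(p)}$ denotes $\lambda$ with $p$ extra rows, each as long as its rank. If $\delta$ and $\alpha$ have at most $s$ parts, set
\[\langle s;\delta,\alpha\rangle:=(s+\delta_1,\dots,s+\delta_s,\alpha'_1,\alpha'_2,\dots).\]
Every partition of rank $s$ has a unique such expression. We write $\bS_{\alpha/\gamma}$ for a skew Schur functor, which may be applied to complexes (Section~\ref{subsec:schur}), and $\bH$ for hypercohomology.

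\begin{MainThm}[Generalized Lascoux formula]\label{thm:main}
If $w$ is in the stable range, then as $\Levi$-modules,
\begin{equation}\label{eqn:main}
T_i(w)\cong\bigoplus_{s\geq0}\ \bigoplus_{\gamma\subseteq\alpha,\ \delta\subseteq\beta}
\bS_{\langle s;\delta,\alpha\rangle_{(p)}}E\ \boxtimes\ \bS_{\langle s;\gamma,\beta\rangle_{(q)}}F\ \boxtimes\ \mathsf H_s^{\,s^2+|\alpha|+|\beta|-i}(\alpha/\gamma,\beta/\delta),
\end{equation}
where $\alpha,\beta,\gamma,\delta$ are partitions with at most $s$ parts, and
\[\mathsf H_s^{\,j}(\sigma,\tau):=\bH^j\big(\Omega_w,\ \cO(-s)\otimes\bS_\sigma\cA\otimes\bS_\tau\cB\big).\]
\end{MainThm}

\begin{example}[Classical determinantal varieties]
Let $\X_w$ be the variety of matrices of rank at most $c$, and take $i_1=m$, $j_1=n$. Then $p=q=c$, the variety $\Omega_w$ is a point, and $\cA=\cB=0$. Only $\gamma=\alpha$ and $\delta=\beta$ contribute. With $\nu=\langle s;\beta,\alpha\rangle$ we get Lascoux's formula
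\[T_i(w)=\bigoplus_{|\nu|=i}\bS_{\nu_{(c)}}E\boxtimes\bS_{(\nu')_{(c)}}F.\]
\end{example}

\begin{example}[A ladder]
Let $1\leq c<\min\{m,n\}$, and let $\X_w$ be cut out by the $(c+1)$-minors that avoid the entry $z_{mn}$. Take $i_1=m-1$ and $j_1=n-1$. Then $p=q=c-1$ and $\Omega_w=\mathbb P^1$. Both $\cA$ and $\cB$ are $[\cO\to\cO(1)]$, and the two maps vanish at the same point. For a nonempty partition $\sigma$, the complex $\bS_\sigma\cA$ is a skyscraper in degree $\ell(\sigma)$ if $\sigma$ is a hook, and is zero otherwise. Hence for $s\geq1$,
\[\sum_j z^j\dim\mathsf H^{\,j}_s(\sigma,\tau)=
\begin{cases}(s-1)z&\text{if }\sigma=\tau=\emptyset,\\
z^{\ell(\sigma)+\ell(\tau)}&\text{if one is empty and the other is a hook},\\
z^{\ell(\sigma)+\ell(\tau)}(1+z^{-1})&\text{if both are hooks},\\
0&\text{otherwise.}\end{cases}\]
The Littlewood--Richardson rule now gives all Betti numbers. For $m=n=3$ and $c=1$ they are $1,5,5,1$. The last $1$ comes from $H^1(\mathbb P^1,\cO(-2))$.
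\end{example}

\subsection{Application to back-stabilization}
The \emph{back-stabilization} $1^d\times w$ has the block-diagonal matrix with blocks $\mathrm{Id}_d$ and $Z_w$. The $d$ new rows and columns join the first blocks. Thus the Levi group becomes $GL_{i_1+d}\times GL_{j_1+d}\times\mathbf L'$. Define an additive operation on polynomial representations by
\[\mathsf{stab}\big(\bS_\lambda\C^{a}\boxtimes\bS_\mu\C^{b}\boxtimes W\big)=\bS_{\lambda_{(1)}}\C^{a+1}\boxtimes\bS_{\mu_{(1)}}\C^{b+1}\boxtimes W,\]
where $W$ is an $\mathbf L'$-module. The conjecture of \cite{PSY} asserts that there is a number $N_w$ with this property: for all $d\geq N_w$, the operation $\mathsf{stab}$ matches the terms of the $K$-polynomial of $1^d\times w$ bijectively with those of $1^{d+1}\times w$.

\begin{MainThm}[Stability of syzygies]\label{thm:stab}
Let $w$ be any partial permutation, with margins $p,q$, and put $d_w=\max\{0,-p,-q\}$. For all $i$ and all $d\geq d_w$,
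\[T_i(1^{d+1}\times w)\cong\mathsf{stab}\big(T_i(1^d\times w)\big).\]
In particular, the Price--Stelzer--Yong conjecture holds with $N_w=d_w$. Each Betti number $\dim T_i(1^d\times w)$ is a polynomial in $d$ for $d\geq d_w$.
\end{MainThm}

For $w\in\mathfrak S_n$ we have $d_w=\max\{0,n-i_1-j_1\}$. This bound is attained for every $n\geq4$ (Proposition~\ref{prop:sharp}). In particular, the least valid value of $N_{25134}$ is $2$, as the computations in \cite[Remark A.11]{PSY} suggest.

Each application of $\mathsf{stab}$ moves the rank $s$ summands down $s$ rows in the Betti table. So for large $d$ the table separates into bands, one for each $s$. The band $s=0$ is just $T_0$. The band $s=1$ contains all minimal generators, and it has a combinatorial description.

Let $I$ and $J$ be sets of rows and columns outside the first blocks. Write $Z_{I,J}$ for the submatrix of $Z$ with rows $[i_1]\cup I$ and columns $[j_1]\cup J$, and $\rho_w(I,J)$ for its generic rank on $\X_w$. By the Cauchy--Binet formula, this is the largest number of $1$'s of $Z_w$ that can be moved weakly south and east into distinct rows and columns of that submatrix. For a set $U$ of such rows and columns, define
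\[\Delta_t(U)=\{I\sqcup J\subseteq U:\ |I|+|J|-\rho_w(I,J)\leq t\}.\]
Adding a row or column raises rank by at most one, so this is a simplicial complex (possibly void). We use reduced cochains over $\C$, with the empty face in degree $-1$.

\begin{theorem}[Hochster-type formula]\label{thm:hook}
Let $w$ be in the stable range. Let $\lambda,\mu$ be nonempty hooks with $\ell(\lambda)\leq i_1$ and $\ell(\mu)\leq j_1$. Let $\mathbf x^{\mathbf a}\mathbf y^{\mathbf b}$ be a monomial weight for the diagonal torus of $GL(M)\times GL(N)$, and suppose $|\lambda|+|\mathbf a|=|\mu|+|\mathbf b|=D$. Put
\[U=\mathrm{supp}(\mathbf a)\sqcup\mathrm{supp}(\mathbf b)\quad\text{and}\quad t=D+1-\ell(\lambda)-\ell(\mu).\]
Then the multiplicity of $\bS_\lambda E\boxtimes\bS_\mu F\boxtimes\mathbf x^{\mathbf a}\mathbf y^{\mathbf b}$ in $T_i(w)$ is
\[\dim\widetilde H^{\,D+t-i-1}\big(\Delta_t(U),\Delta_{t-1}(U)\big).\]
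\end{theorem}

For $s\geq2$ we do not have a combinatorial rule for the groups $\mathsf H_s^{\,j}$. Such a rule would settle the Betti number problem for every $w$, in the stable range or not; see Proposition~\ref{prop:all}.

\subsection{Organization}
Section~\ref{sec:background} collects what we need about Schur complexes, Bott's theorem, and invariant theory. Section~\ref{sec:direct} contains the central computation, Proposition~\ref{prop:key}, which does not involve $w$. Section~\ref{sec:collapse} constructs a birational model of $\X_w$ that is smooth over $\Omega_w$, and proves Theorem~\ref{thm:main}. Section~\ref{sec:apps} proves Theorems~\ref{thm:stab} and~\ref{thm:hook}. Section~\ref{sec:final} treats sharpness and the reach of the stable range.

\section{Background on representation theory and invariant theory}\label{sec:background}

\subsection{Schur complexes}\label{subsec:schur}
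Let $\mathcal C$ be a bounded complex of vector bundles and $\sigma$ a skew shape. The symmetric group acts on $\mathcal C^{\otimes|\sigma|}$ with Koszul signs. The \emph{Schur complex} $\bS_\sigma\mathcal C$ consists of the equivariant maps to this tensor power from the skew Specht module of shape $\sigma$; see \cite{ABW} and \cite[Section 2.4]{Weyman}. We work over $\C$, so $\bS_\sigma$ preserves quasi-isomorphisms and commutes with pullbacks and duals. It is unchanged when $\sigma$ is rotated by $180^\circ$. Moreover,
\begin{equation}\label{eqn:schurrules}
\bS_\alpha(\mathcal C\oplus\mathcal D)=\bigoplus_{\gamma\subseteq\alpha}\bS_\gamma\mathcal C\otimes\bS_{\alpha/\gamma}\mathcal D,\qquad
\bS_{\sigma'}(\mathcal C[1])=(\bS_\sigma\mathcal C)[|\sigma|].
\end{equation}
In particular, for a complex $[U\to Q]$ in degrees $0$ and $1$,
\begin{equation}\label{eqn:terms}
(\bS_\alpha[U\to Q])^j=\bigoplus_{\theta\subseteq\alpha,\ |\alpha/\theta|=j}\bS_\theta U\otimes\bS_{(\alpha/\theta)'}Q.
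\end{equation}

\subsection{Bott's theorem}
If $\ell(\theta)+\ell(\eta)\leq\dim V$, let $\bS_{[\theta,\eta]}V$ be the irreducible $GL(V)$-module of highest weight $(\theta_1,\theta_2,\dots,0,\dots,0,\dots,-\eta_2,-\eta_1)$. It occurs once in $\bS_\theta V\otimes\bS_\eta V^*$. The projection onto it is the \emph{Cartan product}. On $\Gr(k,V)$, let $\cK$ be the tautological subbundle and $\cU=V/\cK$.

\begin{theorem}[{Bott; \cite[Section 4.1]{Weyman}}]\label{thm:bott}
Let $\theta\in\Z^{\dim V-k}$ and $\nu\in\Z^k$ be weakly decreasing, with concatenation $(\theta,\nu)$.
\begin{itemize}
\item[(I)] If $(\theta,\nu)-(1,2,\dots)$ has a repeated entry, then $\bS_\theta\cU\otimes\bS_\nu\cK$ has no cohomology.
\item[(II)] If $(\theta,\nu)$ is weakly decreasing, then its only cohomology is $H^0=\bS_{(\theta,\nu)}V$.
\end{itemize}
The same holds for Grassmann bundles.
\end{theorem}

The natural map $\bS_\theta V\otimes\bS_\eta V^*\to H^0(\bS_\theta\cU\otimes\bS_\eta\cK^*)$ comes from a surjection of bundles. When the target is nonzero, it is therefore the Cartan product.

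\subsection{Harmonic tensors}
Fix vector spaces $A,B$ and let $P(V)=\Sym(V\otimes A\oplus V^*\otimes B)$. The identity element of $V\otimes V^*$ gives a space of quadrics $A\otimes B\subseteq P(V)$. Fix a basis of $A\otimes B$ and call the resulting list of quadrics $\mathbf t_V$.

\begin{theorem}[{see \cite[Section 5]{SSW}}]\label{thm:ci}
If $\dim V\geq\dim A+\dim B$, then $\mathbf t_V$ is a regular sequence, and
\[P(V)/(\mathbf t_V)\cong\bigoplus_{\ell(\theta)\leq\dim A,\ \ell(\eta)\leq\dim B}\bS_{[\theta,\eta]}V\otimes\bS_\theta A\otimes\bS_\eta B.\]
\end{theorem}

By the Cauchy formula, the quotient map is a sum of Cartan products. Now let $V=F\oplus N$ with $\dim F\geq\ell(\theta)+\ell(\eta)$. Using \eqref{eqn:schurrules}, define the \emph{harmonic part}
\[(\bS_\theta V\otimes\bS_\eta V^*)^{\rm har}:=\bigoplus_{\gamma\subseteq\theta,\ \xi\subseteq\eta}\bS_{[\gamma,\xi]}F\otimes\bS_{\theta/\gamma}N\otimes\bS_{\eta/\xi}N^*\ \subseteq\ \bS_\theta V\otimes\bS_\eta V^*.\]
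The next lemma is a form of the classical separation of variables.

\begin{lemma}\label{lem:harmonic}
The Cartan product maps $(\bS_\theta V\otimes\bS_\eta V^*)^{\rm har}$ isomorphically onto $\bS_{[\theta,\eta]}V$.
\end{lemma}
\begin{proof}
Take $\dim A=\ell(\theta)$ and $\dim B=\ell(\eta)$. Let $P_0\subseteq P(F)$ be the sum of the subspaces $\bS_{[\gamma,\xi]}F\otimes\bS_\gamma A\otimes\bS_\xi B$. By Theorem~\ref{thm:ci} for $F$, it is a graded complement to the ideal of the regular sequence $\mathbf t_F$. Hence $P(F)=P_0\otimes\C[\mathbf t_F]$ and $P(V)=P_0\otimes P(N)[\mathbf t_F]$. Since $\mathbf t_V=\mathbf t_F+\mathbf t_N$, the map $P_0\otimes P(N)\to P(V)/(\mathbf t_V)$ is an isomorphism. Take the multiplicity space of $\bS_\theta A\otimes\bS_\eta B$ and apply Theorem~\ref{thm:ci} for $V$.
\end{proof}

\section{Grassmannians of kernels}\label{sec:direct}
Let $V$ and $Q$ be vector spaces, with $\dim Q=r$. On $\Hom(V,Q)$ there is a universal complex $\cV=[V\to Q]$ in degrees $0$ and $1$. Put $\det\cV=\det V\otimes\det Q^*$. Let
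\[Y_k=\{(\psi,K)\in\Hom(V,Q)\times\Gr(k,V):\psi(K)=0\},\]
with projection $\pi_k:Y_k\to\Hom(V,Q)$. The variety $Y_k$ is the total space of the bundle $\Hom(\cU,Q)$. Its structure sheaf is resolved by a Koszul complex $\ext^\bullet(\cK\otimes Q^*)$. All maps in this section are equivariant for the general linear groups in sight.

Part (I) of the next lemma is a case of Jiang's derived Borel--Weil theorem \cite{Jiang}. We give a direct proof.

\begin{lemma}\label{lem:BW}
Suppose $p:=\dim V-k-r\geq0$, and let $\zeta$ have at most $k$ parts.
\begin{itemize}
\item[(I)] The natural map $\bS_\zeta\cV^*\to R\pi_{k*}\bS_\zeta\cK^*$ is a quasi-isomorphism.
\item[(II)] $R\pi_{k*}\big(\bS_\zeta\cK\otimes(\det\cK)^{k+p}\big)\cong(\det\cV)^k\otimes\bS_\zeta\cV\,[-kp]$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $B=\C^k$. The complex $\Sym(\cV^*\otimes B)=\bigoplus_\zeta\bS_\zeta\cV^*\otimes\bS_\zeta B$ is the Koszul complex of $\mathbf t_V$ for $A=Q^*$. By Theorem~\ref{thm:ci} it resolves $\bigoplus\bS_{[\theta,\zeta]}V\otimes\bS_\theta Q^*\otimes\bS_\zeta B$. On the other hand,
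\[R\Gamma(Y_k,\Sym(\cK^*\otimes B))=\bigoplus_{\theta,\zeta}R\Gamma(\Gr(k,V),\bS_\theta\cU\otimes\bS_\zeta\cK^*)\otimes\bS_\theta Q^*\otimes\bS_\zeta B.\]
By Theorem~\ref{thm:bott}(II) this is the same sum, and the natural map is the Cartan product. This proves (I).

The map $\pi_k$ is projective, between smooth varieties whose dimensions differ by $kp$. By adjunction its relative canonical bundle is
\[\det(\cK\otimes\cU^*)\otimes\det(\cK^*\otimes Q)=(\det\cK)^{k+p}\otimes(\det\cV)^{-k}.\]
So (II) follows from (I) by Grothendieck duality.
\end{proof}

Now let $V=F\oplus N$. Let $\jmath:\Hom(N,Q)\to\Hom(V,Q)$ be extension by zero, and let $\cW=[N\to Q]$ be the universal complex on $\Hom(N,Q)$. Thus $\jmath^*\cV=F\oplus\cW$.

\begin{proposition}\label{prop:key}
Suppose $p:=\dim V-k-r\geq0$ and $q:=\dim F-k\geq0$. Let $\lambda$ be a partition of rank $s$. If $\lambda=\langle s;\delta,\alpha\rangle_{(p)}$, then
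\[L\jmath^*R\pi_{k*}\bS_{\lambda'}\cK\cong\bigoplus_{\substack{\gamma\subseteq\alpha,\ \beta\supseteq\delta\\ \ell(\beta)\leq s}}\bS_{\langle s;\gamma,\beta\rangle_{(q)}}F\otimes(\det\cW)^s\otimes\bS_{\alpha/\gamma}\cW\otimes\bS_{(\beta/\delta)'}\cW^*\,[-sp]\]
in the $GL(F)\times GL(N)\times GL(Q)$-equivariant derived category. If $\lambda$ is not of this form, the left side is zero.
\end{proposition}
\begin{proof}
If $\lambda_1>k$, the left side vanishes. So does the right side, since $\langle s;\gamma,\beta\rangle_{(q)}$ has $s+q+\beta_1\geq q+\lambda_1>\dim F$ rows. So assume $\lambda_1\leq k$, and put $u=k-s$.

\smallskip\noindent
\emph{(Vanishing)}: If $\lambda$ is not of the stated form, then $s\geq1$ and $s\leq\lambda'_s<s+p$. By the Pieri rule, each summand $\bS_\nu\cK$ of $\bS_{\lambda'}\cK\otimes\ext^\bullet(\cK\otimes Q^*)$ has $\lambda'_s\leq\nu_s\leq\lambda'_s+r$. Hence $0\leq\nu_s-s<p+r=\dim V-k$. By Theorem~\ref{thm:bott}(I) it has no cohomology, so the direct image is zero.

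\smallskip\noindent
\emph{(Extracting the determinant)}: Now let $\lambda=\langle s;\delta,\alpha\rangle_{(p)}$, so that
\[\lambda'=(s+p+\alpha_1,\dots,s+p+\alpha_s,\ \delta'_1,\dots,\delta'_u).\]
Let $\zeta=(s-\delta'_u,\dots,s-\delta'_1)$. Let $Y_{u,k}$ be the variety of triples $(\psi,K_u\subseteq K_k)$ with $\psi(K_k)=0$, and put $\mathcal T=\cK_k/\cK_u$. By Theorem~\ref{thm:bott}(II), the bundle
\[\bS_\alpha\mathcal T\otimes(\det\mathcal T)^{s+p}\otimes(\det\cK_u)^s\otimes\bS_\zeta\cK_u^*\]
has derived direct image $\bS_{\lambda'}\cK_k$ on $Y_k$. We push it to $Y_u$ instead. Over a point of $\Gr(u,V)$, the map $Y_{u,k}\to Y_u$ is the map $\pi_s$ for the space $V/K_u$, and $\dim(V/K_u)-s-r=p$. Lemma~\ref{lem:BW}(II) is equivariant, so it applies in this family. From here on $\cK$ and $\cU$ refer to $\Gr(u,V)$. We obtain
\begin{equation}\label{eqn:extract}
R\pi_{k*}\bS_{\lambda'}\cK_k\cong(\det\cV)^s\otimes\mathcal G\,[-sp],\qquad
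\mathcal G:=R\pi_{u*}\big(\bS_\alpha[\cU\to Q]\otimes\bS_\zeta\cK^*\big).
\end{equation}

\smallskip\noindent
\emph{(A comparison map)}: On $Y_u$ there are maps of complexes $\cV\to[\cU\to Q]$ and $\cV^*\to\cK^*$. They induce $\phi:\bS_\alpha\cV\otimes\bS_\zeta\cV^*\to\mathcal G$. Since $\ell(\alpha)+\ell(\zeta)\leq k\leq\dim F$, the complex $\jmath^*(\bS_\alpha\cV\otimes\bS_\zeta\cV^*)$ has the direct summand
\[\mathcal H=\bigoplus_{\gamma\subseteq\alpha,\ \xi\subseteq\zeta}\bS_{[\gamma,\xi]}F\otimes\bS_{\alpha/\gamma}\cW\otimes\bS_{\zeta/\xi}\cW^*.\]
We claim that $\phi$ restricts to a quasi-isomorphism $\mathcal H\to L\jmath^*\mathcal G$. Its cone is a perfect complex whose support is stable under scaling. So it suffices to check the claim on derived fibers at the origin.

Filter source and target by the cohomological degree of the factor $\bS_\alpha$. By \eqref{eqn:terms}, the graded pieces of $\phi$ are the maps
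\[\phi_\theta:\bS_\theta V\otimes\bS_\zeta\cV^*\to R\pi_{u*}(\bS_\theta\cU\otimes\bS_\zeta\cK^*)\qquad(\theta\subseteq\alpha),\]
tensored with $\bS_{(\alpha/\theta)'}Q$ and shifted. The summand $\mathcal H$ is compatible with this filtration, so we may treat one $\phi_\theta$ at a time.

At the origin the Koszul differential vanishes. By base change, the derived fiber of the target of $\phi_\theta$ is $R\Gamma(\Gr(u,V),\bS_\theta\cU\otimes\mathcal P)$, where
\[\mathcal P=\bS_\zeta\cK^*\otimes\bigoplus_j\ext^j(\cK\otimes Q^*)[j]=\bigoplus_\eta\bS_\eta\cK^*\otimes P_\eta.\]
Here the $P_\eta$ are graded $GL(Q)$-modules, and $\eta\in\Z^u$ is weakly decreasing with $\eta_u\geq-r$. The bundle $\cU$ has rank $s+p+r$, while $\ell(\theta)\leq s$. So the weight $\theta$ ends in at least $r$ zeros. If $\eta_u<0$, the entry $-\eta_u\in[1,r]$ that follows these zeros produces a repetition as in Theorem~\ref{thm:bott}(I). Otherwise Theorem~\ref{thm:bott}(II) applies. Thus the derived fiber is $\bigoplus_\eta\bS_{[\theta,\eta]}V\otimes P_\eta$, summed over partitions $\eta$.

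By Lemma~\ref{lem:BW}(I), $\phi_\emptyset$ identifies the fiber of $\bS_\zeta\cV^*$ with $\bigoplus_\eta\bS_\eta V^*\otimes P_\eta$, equivariantly for $GL(V)$. The map $\phi_\theta$ is $1\otimes\phi_\emptyset$ followed by the map induced by $\bS_\theta V\to\bS_\theta\cU$. So on fibers it is the sum of the Cartan products
\[\bS_\theta V\otimes\bS_\eta V^*\otimes P_\eta\to\bS_{[\theta,\eta]}V\otimes P_\eta.\]
The corresponding piece of $\mathcal H$ has fiber $\bigoplus_\eta(\bS_\theta V\otimes\bS_\eta V^*)^{\rm har}\otimes P_\eta$. The claim now follows from Lemma~\ref{lem:harmonic}.

\smallskip\noindent
\emph{(Reindexing)}: Given $\xi\subseteq\zeta$, define $\beta$ by $\beta'=(s-\xi_u,\dots,s-\xi_1)$. This is a bijection onto the partitions $\beta\supseteq\delta$ with $\ell(\beta)\leq s$ and $\beta_1\leq u$. Those with $\beta_1>u$ contribute zero to the stated sum. The shape $\zeta/\xi$ is the rotation of $(\beta/\delta)'$. Finally, $\dim F=s+q+u$ gives
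\[(\det F)^s\otimes\bS_{[\gamma,\xi]}F=\bS_{\langle s;\gamma,\beta\rangle_{(q)}}F.\]
Substituting $\mathcal H$ for $L\jmath^*\mathcal G$ in \eqref{eqn:extract} completes the proof.
\end{proof}

\section{A collapsing and the proof of Theorem~\ref{thm:main}}\label{sec:collapse}
We return to the notation of Section~\ref{subsec:omega}, and adapt the Kempf--Lascoux--Weyman method \cite[Chapter 5]{Weyman}. Two standard facts are needed. First, $\X_w$ is the closure of the set of matrices $b_1Z_wb_2$, and it is cut out by the rank conditions at its essential boxes \cite[Section 3]{Fulton}. These boxes lie in $\mathbf I\times\mathbf J$, so each has $i\geq i_1$ and $j\geq j_1$. Second, $\X_w$ has rational singularities. Indeed, its preimage under the smooth surjection $GL_{m+n}\to\Mat_{m,n}$ is smooth over a Schubert variety, and Schubert varieties have rational singularities \cite{Ramanathan}.

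Put $V=F\oplus N$, $c=r_w(i_1,n)$, $c'=r_w(m,j_1)$ and $k=n-c$. Let $\Mat^\circ$ be the set of matrices whose top and left strips have ranks $c$ and $c'$. Then $\X_w^\circ=\X_w\cap\Mat^\circ$ is dense and open in $\X_w$. For $Z\in\Mat^\circ$ we have $\dim K(Z)=k$. The kernel of $g_Z$ on $K(Z)$ is the kernel of the left strip, so $l=k-(j_1-c')$. With $r=\rank\cQ=\dim H-l$, this gives
\begin{equation}\label{eqn:margins}
\dim V-k-r=p,\qquad\dim F-k=q.
\end{equation}

Let $x_e$ ($i_1<e\leq m$) and $y_f$ ($j_1<f\leq n$) be the standard bases of $M$ and $N$. For sets $I,J$ of rows and columns outside the first blocks, put
\[\Sigma(I,J)=\{x_e:e\in I\}\cup\{y_f^*:f\notin J\}\subseteq H^*.\]
Let $\rk_L\Sigma$ be the dimension of the span of $\Sigma$ in $L^*$. For $Z\in\Mat^\circ$, the kernel of $Z_{I,J}$ is the set of $v\in K(Z)$ such that $\Sigma(I,J)$ vanishes on $g_Z(v)$. Hence
\begin{equation}\label{eqn:rank}
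\rank Z_{I,J}=q+|J|+\rk_{L(Z)}\Sigma(I,J).
\end{equation}

\begin{lemma}\label{lem:membership}
A matrix $Z\in\Mat^\circ$ lies in $\X_w$ if and only if $L(Z)\in\Omega_w$.
\end{lemma}
\begin{proof}
The map $Z\mapsto L(Z)$ is continuous on $\Mat^\circ$, which gives ``only if''. Conversely, if $L(Z)\in\Omega_w$, then \eqref{eqn:rank} and semicontinuity give $\rank Z_{I,J}\leq\rho_w(I,J)$ for all $I,J$. These inequalities include all the essential rank conditions.
\end{proof}

In particular $\Omega_w$ is the closure of $L(\X_w^\circ)$, so it is $\mathbf L'$-stable. Define
\[\widetilde\X=\{(Z,K,L)\in\Mat_{m,n}\times\Gr(k,V)\times\Omega_w:\ K\subseteq K(Z),\ g_Z(K)\subseteq L\}.\]
As a scheme, it is the zero locus of the evident section of $\Hom(\cK,E^*\oplus\cQ)$. Let $\pi$ be its projection to $\Mat_{m,n}$.

\begin{proposition}\label{prop:collapse}
Suppose $q\geq0$.
\begin{itemize}
\item[(I)] The Koszul complex $\ext^\bullet(\cK\otimes(E\oplus\cQ^*))$ resolves $\cO_{\widetilde\X}$.
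\item[(II)] The variety $\Omega_w$ has rational singularities.
\item[(III)] $R\pi_*\cO_{\widetilde\X}=\cO_{\X_w}$.
\end{itemize}
\end{proposition}
\begin{proof}
Pass to the frame bundle of $\cK$, replacing $K$ by an injection $\iota:\C^k\to V$. Consider the map
\[(Z,\iota,L)\mapsto((\iota,Z\iota),L)\in\Hom(\C^k,F\oplus E^*\oplus H)\times\Omega_w.\]
It is an affine-space bundle over the open set where the component in $F\oplus N$ is injective. Our section is pulled back from the one cutting out the vector subbundle $\Hom(\C^k,F\oplus\cL)$. The Koszul complex of a subbundle is a resolution, and flat pullback gives (I). This description also shows that $\widetilde\X\to\Omega_w$ is smooth, and that $\widetilde\X$ is integral if it is nonempty.

Let $\widetilde\X^\circ$ be the open set where the top strip has rank $c$ and $g_Z(K)=L$. It surjects onto $\Omega_w$. To see this, fix $L$, and choose an injection $\C^k\to F$ and a surjection $\C^k\to L$; here we use $q\geq0$. Together they determine $K$ and $Z|_K$. On a complement of $K$, which has dimension $c\leq i_1$, let $Z$ be an injection into $E^*$.

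On $\widetilde\X^\circ$ we have $K=K(Z)$, $L=L(Z)$ and $Z\in\Mat^\circ$. By Lemma~\ref{lem:membership}, $\pi$ maps $\widetilde\X^\circ$ isomorphically onto $\X_w^\circ$, with inverse $Z\mapsto(Z,K(Z),L(Z))$. Thus $\X_w^\circ\to\Omega_w$ is smooth and surjective, which proves (II). It follows that $\widetilde\X$ has rational singularities too. Now $\pi:\widetilde\X\to\X_w$ is a proper birational map between varieties with rational singularities, and (III) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:collapse} and base change, $T_i(w)$ is the hypercohomology in degree $-i$ of the Koszul complex restricted to $\{0\}\times\Gr(k,V)\times\Omega_w$. At $Z=0$, the map $\cK\to E^*$ vanishes, and $\cK\to\cQ$ is the composite $\cK\to N\to\cQ$. The dual Cauchy formula for $\ext^\bullet(\cK\otimes E)$ therefore gives
\[T_i(w)=\bigoplus_\lambda\bS_\lambda E\otimes\bH^{|\lambda|-i}\big(\Gr(k,V)\times\Omega_w,\ \bS_{\lambda'}\cK\otimes\ext^\bullet(\cK\otimes\cQ^*)\big).\]
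Push forward to $\Omega_w$. On the frame bundle of $\cQ$, the map $N\to\cQ$ defines a morphism to $\Hom(N,Q)$, equivariant for $\mathbf L'\times GL(Q)$. By base change, our direct image is the pullback of $L\jmath^*R\pi_{k*}\bS_{\lambda'}\cK$. By \eqref{eqn:margins}, Proposition~\ref{prop:key} computes it, with $\cW$ replaced by $\cA$ and $\det\cW$ by $\cO(-1)$.

The complexes $[\cQ^*\to N^*]$ and $[M\to\cL^*]$ are both quotients of $[\cQ^*\oplus M\to H^*]$ by acyclic subcomplexes. Hence $\cA^*\cong\cB[1]$, and \eqref{eqn:schurrules} gives $\bS_{(\beta/\delta)'}\cA^*\cong\bS_{\beta/\delta}\cB\,[|\beta/\delta|]$. For $\lambda=\langle s;\delta,\alpha\rangle_{(p)}$, the cohomological degree on $\Omega_w$ is thus
\[|\lambda|-i-sp+|\beta/\delta|=s^2+|\alpha|+|\beta|-i.\]
This is \eqref{eqn:main}.
\end{proof}

\section{Main applications: stability and hooks}\label{sec:apps}

\subsection{Back-stabilization and proof of Theorem~\ref{thm:stab}}

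\begin{lemma}\label{lem:invariance}
The variety $\Omega_w$ is the closure of the orbit of $L(Z_w)$ under a Borel subgroup of $GL(M)\times GL(N)$. Moreover, $\Omega_{1^d\times w}=\Omega_w$.
\end{lemma}
\begin{proof}
Take $b_1,b_2$ as in Definition~\ref{def:omega}, and let $\bar b_1\in GL(M^*)$ and $\bar b_2\in GL(N)$ be their southeast blocks. Then $K(b_1Zb_2)=b_2^{-1}K(Z)$, and so $L(b_1Zb_2)=(\bar b_2^{-1}\oplus\bar b_1)L(Z)$. This proves the first statement. Next, $K(Z_{1^d\times w})$ is $K(Z_w)$ padded with $d$ zeros. Hence $L(Z_{1^d\times w})=L(Z_w)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
The margins of $1^d\times w$ are $p+d$ and $q+d$, so Theorem~\ref{thm:main} applies when $d\geq d_w$. By Lemma~\ref{lem:invariance}, the $\mathbf L'$-modules $\mathsf H_s^{\,j}$ do not depend on $d$. For $s\geq1$, the two Schur modules in \eqref{eqn:main} are nonzero exactly when
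\[s+(p+d)+\alpha_1\leq i_1+d\quad\text{and}\quad s+(q+d)+\beta_1\leq j_1+d.\]
These conditions do not depend on $d$ either. Raising $d$ by one therefore applies $\mathsf{stab}$ to each nonzero summand and creates no others. Since $\mathsf{stab}$ is injective on irreducibles, taking alternating sums proves the conjecture.

It remains to prove polynomiality. The weight $\langle s;\delta,\alpha\rangle_{(p+d)}\in\Z^{i_1+d}$ consists of a fixed head, a run of $p+d$ entries equal to $s$, and a fixed tail. In Weyl's dimension formula, the factors pairing a given entry with the run telescope. So the dimension is a rational function of $d$ for $d\geq d_w$. It takes integer values there, so it is a polynomial. The same holds for the factor involving $F$.
\end{proof}

\subsection{A vanishing lemma and proof of Theorem~\ref{thm:hook}}
Assume $w$ is in the stable range. Let $\cF^a\subseteq\ext^\bullet H^*\otimes\cO$ be the $a$th power of the ideal generated by $\cQ^*$. Then
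\[\gr^a:=\cF^a/\cF^{a+1}=\ext^a\cQ^*\otimes\ext^\bullet\cL^*.\]
For a subset $\Sigma$ of the standard basis of $H^*$, let $\omega_\Sigma$ be the wedge of its elements. Let $\rk\Sigma$ be the generic value of $\rk_L\Sigma$ on $\Omega_w$, and put $\nul\Sigma=|\Sigma|-\rk\Sigma$.

The next lemma is a cohomological relative of the Fink--Speyer formula for the Tutte polynomial \cite{FS}. Eur \cite{Eur} and Liu \cite{Liu} prove related vanishing theorems for tautological bundles of matroids.

\begin{lemma}\label{lem:tutte}
The bundle $\ext^a\cQ^*\otimes\ext^b\cL^*$ has no higher cohomology on $\Omega_w$. Its sections have a basis given by the classes of the $\omega_\Sigma$ with $\nul\Sigma=a$ and $\rk\Sigma=b$.
\end{lemma}
\begin{proof}
We begin with a standard fact; compare \cite[Section 2]{Teleman}. Let $\C^*$ act on a connected smooth projective variety $Y$. Let $\mathcal E$ be an equivariant bundle whose weights at fixed points are at most $h$. Then the weights of $H^*(Y,\mathcal E)$ are at most $h$, and the weight $h$ part is $H^*(Y_0,(\mathcal E|_{Y_0})_h)$ for a certain fixed component $Y_0$.

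To see this, use the Bia{\l}ynicki-Birula decomposition \cite{BB} in which the fiber coordinates of the strata have negative weights. Along the fixed locus, the normal bundle $\mathcal N$ of a stratum then has negative weights too. The local cohomology sheaf of $\mathcal E$ along that stratum is filtered by the bundles $\mathcal E\otimes\det\mathcal N\otimes\Sym^j\mathcal N$. So a stratum of positive codimension contributes only weights below $h$. The open stratum is an affine bundle over a fixed component $Y_0$, and it gives the stated contribution.

Let $T$ be the diagonal torus of $GL(H)$, and let $Y\to\Omega_w$ be a projective $T$-equivariant resolution. By Proposition~\ref{prop:collapse}(II) we may compute $H^*(\cF^a)$ on $Y$. The weights of $\ext^\bullet H^*$ are the vertices of a unit cube. Applying the fact to all one-parameter subgroups of $T$ shows that each weight $\chi$ of $H^*(\cF^a)$ lies in this cube. So $\chi$ is a vertex.

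Choose a one-parameter subgroup with fixed locus $Y^T$ that is maximized on the cube only at $\chi$. Then $H^*(\cF^a)_\chi=H^*(Y_0,(\cF^a|_{Y_0})_\chi)$. The Grassmannian has finitely many $T$-fixed points, so $Y_0$ maps to a point and this bundle is trivial. By Lemma~\ref{lem:invariance}, $Y$ is unirational. So is $Y_0$, being dominated by the open stratum. Hence $H^{>0}(Y_0,\cO)=0$, and we conclude that $H^{>0}(\Omega_w,\cF^a)=0$ for all $a$.

The space $H^0(\cF^a)\subseteq\ext^\bullet H^*$ is $T$-stable, so it is spanned by the $\omega_\Sigma$ it contains. At a point $L$, the vector $\omega_\Sigma$ lies in the fiber of $\cF^a$ exactly when $|\Sigma|-\rk_L\Sigma\geq a$. Thus $H^0(\cF^a)$ is spanned by the $\omega_\Sigma$ with $\nul\Sigma\geq a$. The lemma follows from the long exact sequence of $\cF^{a+1}\subseteq\cF^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hook}]
Define integers
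\[\alpha=\ell(\lambda)-1-p,\quad\beta=\ell(\mu)-1-q,\quad\gamma=\mu_1-1,\quad\delta=\lambda_1-1.\]
By Theorem~\ref{thm:main}, the multiplicity space of $\bS_\lambda E\boxtimes\bS_\mu F$ in $T_i(w)$ is
\[\bH^{1+\alpha+\beta-i}\big(\Omega_w,\ \cO(-1)\otimes\Sym^{\alpha-\gamma}\cA\otimes\Sym^{\beta-\delta}\cB\big),\]
where negative symmetric powers are zero. Since $\lambda$ and $\mu$ are hooks,
\begin{equation}\label{eqn:numerics}
\alpha-\gamma=|\mathbf b|-t-p,\qquad\beta-\delta=|\mathbf a|-t-q,\qquad1+\alpha+\beta=D-t-p-q.
\end{equation}

Using $\det\cQ^*\otimes\ext^j\cQ=\ext^{r-j}\cQ^*$, we have
\[\cO(-1)\otimes\Sym\cA\otimes\Sym\cB=\Sym M\otimes\Sym N\otimes\det N\otimes\bigoplus_a\gr^a.\]
Up to the choice of sign conventions, the differential is
\[\partial=\sum_e\frac{\partial}{\partial x_e}\otimes(x_e\wedge-)+\sum_f\frac{\partial}{\partial y_f}\otimes(y_f\,\lrcorner\,-),\]
where the wedge maps $\gr^a$ to $\gr^a$ and the contraction maps $\gr^a$ to $\gr^{a-1}$. By Lemma~\ref{lem:tutte}, the complex of global sections computes the hypercohomology. Its part of weight $\mathbf x^{\mathbf a}\mathbf y^{\mathbf b}$ has the basis
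\[v_{I,J}=\frac{\mathbf x^{\mathbf a-1_I}}{(\mathbf a-1_I)!}\,\frac{\mathbf y^{\mathbf b-1_J}}{(\mathbf b-1_J)!}\otimes\omega_{\Sigma(I,J)}\qquad(I\sqcup J\subseteq U),\]
where $1_I,1_J$ are indicator vectors and the factor $\det N$ is suppressed.

Put $\nu=|I|+|J|-\rho_w(I,J)$. By \eqref{eqn:margins} and \eqref{eqn:rank},
\begin{equation}\label{eqn:nullity}
\rk\Sigma(I,J)=|I|-\nu-q,\qquad r-\nul\Sigma(I,J)=|J|-\nu-p.
\end{equation}
So $v_{I,J}$ belongs to the summand $\cO(-1)\otimes\Sym^{|\mathbf b|-\nu-p}\cA\otimes\Sym^{|\mathbf a|-\nu-q}\cB$, in cohomological degree $|I|+|J|-2\nu-p-q$. By \eqref{eqn:numerics}, the summand we want is $\nu=t$, and the degree we want is $|I|+|J|=D+t-i$.

Before passing to $\gr$, the terms of $\partial$ anticommute, and each adds one element of $U$ to $I\sqcup J$ with coefficient $\pm1$. So they form the coboundary of the simplex on $U$. By \eqref{eqn:nullity}, a term survives in $\gr$ exactly when it leaves $\nu$ unchanged. The span of the $v_{I,J}$ with $\nu=t$ is therefore the reduced cochain complex of the pair $(\Delta_t(U),\Delta_{t-1}(U))$. Faces with $D+t-i$ elements have dimension $D+t-i-1$, as required.
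\end{proof}

\section{Final remarks}\label{sec:final}
We first show that the bound in Theorem~\ref{thm:stab} cannot be lowered in general.

\begin{proposition}\label{prop:sharp}
Let $n\geq4$ and $w=2,n,1,3,4,\dots,n-1\in\mathfrak S_n$, with $\mathbf I$ and $\mathbf J$ as small as possible. The least valid value of $N_w$ is $d_w=n-3$.
\end{proposition}
\begin{proof}
Here $i_1=2$ and $j_1=1$, so $d_w=n-3$. Take $d=n-4$. The variety $\X_{1^d\times w}$ is defined by two conditions on the first $d+2$ rows: the first $d+1$ columns have rank at most $d$, and the first $d+n-1$ columns have rank at most $d+1$.

In its $K$-polynomial, set the variables of the first $d+1$ columns to zero. The result is the $K$-polynomial of the ring obtained by killing the entries of those columns. Only one equation survives in that ring, a determinant of size $d+2=n-2$. So the $K$-polynomial of $1^d\times w$ has a term with $\lambda=(1^{d+2})$ and $\mu=\emptyset$. Applying $\mathsf{stab}$ raises the row degree of this term and fixes its column degree. The result cannot occur in the $K$-polynomial of $1^{d+1}\times w$, where the two degrees agree in every term.
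\end{proof}

Finally, every syzygy module of every matrix Schubert variety occurs as a coefficient in \eqref{eqn:main}.

\begin{proposition}\label{prop:all}
Let $v$ be any $m\times n$ partial permutation and $d\geq\max\{m,n\}$. Define $w$ by
\[Z_w=\begin{bmatrix}\mathrm{Id}_d&0\\ 0_{n\times d}&0\\ 0&Z_v\end{bmatrix},\qquad i_1=d+n,\quad j_1=d.\]
Then $w$ is in the stable range. The multiplicity space of $(\det E)^n\boxtimes(\det F)^n$ in $T_{i+n^2}(w)$ is $(\det N)^n\otimes T_i(v)$.
\end{proposition}
\begin{proof}
The margins are $d-m$ and $d-n$, and $l=n$. The variety $\Omega_w$ is the closure of $\X_v$, embedded in the chart $\Hom(N,M^*)\subseteq\Gr(n,H)$ centered at $o=[N]$. The component in question has $s=n$, $\alpha=(m^n)$ and $\beta=\gamma=\delta=\emptyset$. So its multiplicity space is $\bH^{mn-i}(\Omega_w,\cO(-n)\otimes\bS_\alpha\cA)$.

Away from $o$, the complex $\cA$ is locally quasi-isomorphic to one with ranks $n-1$ and $m-1$. By \eqref{eqn:terms}, $\bS_\alpha$ of such a complex is zero. Thus $\bS_\alpha\cA$ is a complex of length $mn=\dim\Gr(n,H)$ that is exact away from $o$. By the acyclicity lemma \cite{PS}, it has cohomology only in degree $mn$. Its last term is the line bundle $(\det\cQ)^n$, and its differential is linear in the chart. So that cohomology is one-dimensional, and
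\[\cO(-n)\otimes\bS_\alpha\cA\cong(\det N)^n\otimes\C_o[-mn]\]
on the Grassmannian. Restricting to $\Omega_w$ computes $\Tor^{\C[\Mat_{m,n}]}_\bullet(\C[\X_v],\C)$, as claimed.
\end{proof}

A cancellation-free rule for the Euler characteristics of the groups $\mathsf H_s^{\,\bullet}$ would therefore answer \cite[Problem A.2(2)]{PSY} for all matrix Schubert varieties. We leave that question open. After Theorem~\ref{thm:hook}, the next case is $s=2$.

\begin{thebibliography}{99}
\bibitem{ABW} K.~Akin, D.~A.~Buchsbaum and J.~Weyman, \emph{Schur functors and Schur complexes}, Adv. Math. 44 (1982), 207--278.
\bibitem{BB} A.~Bia{\l}ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973), 480--497.
\bibitem{BS} L.~Buttitta and A.~Stelzer, \emph{Towards combinatorial derivations of $K$-polynomials for determinantal varieties}, arXiv:2608.14910.
\bibitem{Eur} C.~Eur, \emph{Cohomologies of tautological bundles of matroids}, arXiv:2307.04813.
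\bibitem{FS} A.~Fink and D.~E~Speyer, \emph{$K$-classes for matroids and equivariant localization}, Duke Math. J. 161 (2012), 2699--2723.
\bibitem{Fulton} W.~Fulton, \emph{Flags, Schubert polynomials, degeneracy loci, and determinantal formulas}, Duke Math. J. 65 (1992), 381--420.
\bibitem{GY} S.~Gao and A.~Yong, \emph{Minimal equations for matrix Schubert varieties}, J. Commut. Algebra 16 (2024).
\bibitem{Hochster} M.~Hochster, \emph{Cohen--Macaulay rings, combinatorics, and simplicial complexes}, in Ring theory II, Dekker, 1977, 171--223.
\bibitem{Jiang} Q.~Jiang, \emph{Derived Grassmannians and derived Schur functors}, arXiv:2212.10488.
\bibitem{KM} A.~Knutson and E.~Miller, \emph{Gr\"obner geometry of Schubert polynomials}, Ann. of Math. 161 (2005), 1245--1318.
\bibitem{KLSS} M.~Kummini, V.~Lakshmibai, P.~Sastry and C.~S.~Seshadri, \emph{Free resolutions of some Schubert singularities}, Pacific J. Math. 279 (2015), 299--328.
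\bibitem{Lascoux} A.~Lascoux, \emph{Syzygies des vari\'et\'es d\'eterminantales}, Adv. Math. 30 (1978), 202--237.
\bibitem{Liu} R.~Liu, \emph{Vanishing theorems on wonderful varieties}, arXiv:2511.00696.
\bibitem{PSW} O.~Pechenik, D.~E~Speyer and A.~Weigandt, \emph{Castelnuovo--Mumford regularity of matrix Schubert varieties}, Selecta Math. 30 (2024).
\bibitem{PS} C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et cohomologie locale}, Publ. Math. IH\'ES 42 (1973), 47--119.
\bibitem{PW} P.~Pragacz and J.~Weyman, \emph{Complexes associated with trace and evaluation. Another approach to Lascoux's resolution}, Adv. Math. 57 (1985), 163--207.
\bibitem{PSY} A.~Price, A.~Stelzer and A.~Yong, \emph{Representations from matrix varieties, and filtered RSK}, arXiv preprint, 2024; version of October 6, 2025.
\bibitem{Ramanathan} A.~Ramanathan, \emph{Schubert varieties are arithmetically Cohen--Macaulay}, Invent. Math. 80 (1985), 283--294.
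\bibitem{SSW} S.~V~Sam, A.~Snowden and J.~Weyman, \emph{Homology of Littlewood complexes}, Selecta Math. 19 (2013), 655--698.
\bibitem{Teleman} C.~Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000), 1--43.
\bibitem{Weyman} J.~Weyman, \emph{Cohomology of vector bundles and syzygies}, Cambridge Tracts in Math. 149, Cambridge University Press, 2003.
\bibitem{WY} A.~Woo and A.~Yong, \emph{Schubert geometry and combinatorics}, arXiv:2303.01436.
\end{thebibliography}
\end{document}
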